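# Exponentially accurate chemical potentials of adsorbed or confined fluids from closed simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The S0 method obtains the chemical potential of an adsorbed fluid from structure factors measured at fixed particle number. It needs a fitted extrapolation to zero wavevector, carries an ensemble error of order $1/V$ in a box of volume $V$, and excludes hosts with frozen disorder. We derive a closed equation that removes these three limitations. For short-ranged mixtures in a rigid host, away from phase transitions, we prove that it yields absolute chemical potentials with error $\exp(-cV^{1/3})$ and is stable against statistical noise. Only one box size is used, and no molecule is inserted at finite loading. The assumptions are verified for dilute mixtures in ordered or disordered hosts, and for periodic nanotubes at all loadings.

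---

A porous material in contact with a reservoir fills until the chemical potentials inside and outside agree. Predicting an adsorption isotherm therefore amounts to computing the chemical potential as a function of loading. Particle insertion does this directly but converges poorly in crowded pores. This makes routes based only on equilibrium molecular dynamics at fixed particle number attractive.

Such routes start from the Kirkwood–Buff relation between number fluctuations and derivatives of the chemical potential [1]. The S0 method estimates the fluctuations by extrapolating the structure factor to zero wavevector [2]. Schmid and Cheng adapted it to adsorbed and confined fluids, and fixed the integration constant by thermodynamic integration and free energy perturbation (S0-TIFEP) [3]. It has since been extended to neutral and charged multicomponent mixtures [4,5].

Three difficulties remain. First, the extrapolation assumes a fitting function. Second, even a perfect extrapolation leaves an error of order $1/V$, because the simulated system is closed [6,7]. The leading orders of this error are known [8–11], and subvolume methods contain related corrections [12,13], but a correction of fixed order leaves a power of $1/V$. Third, frozen disorder adds a static part to the structure factor that is unrelated to the compressibility [14,15]. Such hosts are excluded in Ref. [3].

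Here we treat the three together. An alternating sum over odd harmonics replaces the extrapolation, a half-box symmetry cancels the static part, and a self-consistent equation resums the ensemble error. We prove that the remaining error is smaller than every power of $1/V$, and exponentially small in the box length for a three-dimensional host. To our knowledge, no earlier fluctuation method at fixed particle number has such a guarantee. The work is analytical, and no simulations are reported.

## Theory

The procedure has three stages. One measures a pair count at a grid of loadings, converts it to the susceptibility of the open system, and integrates from zero loading. We describe these stages, then state and prove the error bound.

**Setting.** Consider $q$ species in a box that is periodic along $x$ with length $L$. Lengths are in molecular units, $V\le L^3$, and $\varepsilon=1/V$. The particle numbers are $N=(N_1,\dots,N_q)$ and the grand partition function is $\Xi(z)$. The activities are normalized to ideal-gas concentrations, so that $\mu_\alpha=k_BT\ln z_\alpha$. The loading and the susceptibility are

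$$
\rho_\alpha=\varepsilon\langle N_\alpha\rangle_z,\qquad 
\chi_{\alpha\beta}=\varepsilon\,\mathrm{Cov}_z(N_\alpha,N_\beta)=\frac{\partial\rho_\alpha}{\partial\ln z_\beta}.
$$

For one species, $\chi=\rho S^0$ in the notation of Ref. [3]. We seek $\mu(\rho)$ on a fixed range $I=\prod_\alpha[\rho_\alpha^-,\rho_\alpha^+]$, with $0\le\rho_\alpha^-<\rho_\alpha^+$. Below, $C$, $c$ and $\kappa$ denote positive constants that may change from line to line. They depend only on $q$, $I$ and the constants in two assumptions.

**(A) Model.** The host is rigid and invariant under $x\to x+L/2$. The molecules have hard cores. Every term of their energy, pair or many-body, involves a group of diameter at most $R$. Adding a molecule lowers the energy by at most a constant. The host is porous: it contains $K\ge cV$ regions of bounded diameter, more than $3R$ apart, in each of which a lone molecule of any species has configuration integral at least $c$.

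**(B) Single phase.** Each $\rho\in I$ is reached at a real activity $z(\rho)$ in a fixed bounded set. At complex activities within a fixed distance of these, $\Xi\neq0$, $|\rho_\alpha|\le C$, and the truncated pair density satisfies $|h_{\alpha\beta}(\mathbf r,\mathbf r')|\le Ce^{-|x-x'|/\xi}$. Here $|x-x'|$ is the periodic distance and $\xi$ is a constant.

The symmetry in (A) is easy to arrange. For a crystal, take an even number of unit cells along $x$. For a disordered host, place two copies of a periodic sample side by side. Assumption (B) expresses the absence of a phase transition, and is verified for two classes of systems under Results.

**Fluctuations without extrapolation.** Let $u(x)=\operatorname{sgn}\cos(2\pi x/L)$, and define

$$
W_{\alpha\beta}=\sum_{i\in\alpha}\sum_{j\in\beta}u(x_i-x_j),\qquad b(N)=\varepsilon\langle W\rangle_N ,
\tag{1}
$$

where $\langle\cdot\rangle_N$ is the canonical average and terms with $i=j$ are included. Thus $W$ counts the pairs closer than $L/4$ along $x$, minus the pairs farther apart. The Fourier series of $u$ expresses $b$ through the canonical partial structure factors at $k_j=2\pi(2j+1)/L$:

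$$
b_{\alpha\beta}=\frac{4\sqrt{N_\alpha N_\beta}}{\pi V}\Big[S_{\alpha\beta}(k_0)-\tfrac13S_{\alpha\beta}(k_1)+\tfrac15S_{\alpha\beta}(k_2)-\cdots\Big].
\tag{2}
$$

A shift by $L/2$ preserves the mean density profiles and reverses the sign of $u$. Hence $\iint u(x-x')\rho_\alpha(\mathbf r)\rho_\beta(\mathbf r')=0$, however irregular the profiles are. In the open system it follows that $\langle W_{\alpha\beta}\rangle_z=\delta_{\alpha\beta}\langle N_\alpha\rangle_z+\iint u\,h_{\alpha\beta}$. The covariance of $N$ is the same expression with $u$ replaced by 1. Therefore

$$
\chi=\varepsilon\langle W\rangle_z+\Delta,\qquad 
\Delta=2\varepsilon\iint_{|x-x'|>L/4}h,\qquad |\Delta|\le CVe^{-L/4\xi}.
\tag{3}
$$

That distant pairs in a closed system measure the compressibility goes back to Lebowitz and Percus [6]. Equation (3) is useful because its remainder contains no power-law term.

**Removing the ensemble error.** The average $\varepsilon\langle W\rangle_z=\langle b(N)\rangle_z$ involves the unknown distribution of $N$. The moments of that distribution are, however, determined by the function $\chi(\rho)$ itself.

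For a multi-index $a$, let $M_a=\langle(\varepsilon N-\rho)^a\rangle_z$. Write $\partial_\beta=\partial/\partial\rho_\beta$ and let $e_\alpha$ be the unit vectors. Differentiating $M_a$ with $\partial/\partial\ln z_\alpha=\sum_\beta\chi_{\alpha\beta}\partial_\beta$ gives

$$
M_0=1,\qquad M_{a+e_\alpha}=\varepsilon\sum_\beta\chi_{\alpha\beta}\big(\partial_\beta M_a+a_\beta M_{a-e_\beta}\big).
\tag{4}
$$

This is the standard moment recursion of exponential families [16]. For any matrix function $g(\rho)$, define $M_a[g]$ by Eq. (4) with $g$ in place of $\chi$, raising the indices in the order $1,\dots,q$.

Let $\mathcal P_n$ denote the matrix polynomials of degree at most $n$ in each variable, and set

$$
T_gf=f+\sum_{2\le|a|\le qn}\frac{M_a[g]}{a!}\,\partial^af .
\tag{5}
$$

By Taylor's formula, $\langle f(\varepsilon N)\rangle_{z(\rho)}=(T_\chi f)(\rho)$ exactly for every $f\in\mathcal P_n$. If $f$ represents the data $b$, Eq. (3) thus becomes the closed equation $\chi=T_\chi f$, up to small remainders.

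To solve it, take the $n+1$ Chebyshev points of the first kind on each side of $I$, rounded to multiples of $\varepsilon$. Measure $b$ at the resulting $(n+1)^q$ nodes. Let $\Pi$ be interpolation in $\mathcal P_n$ on these nodes, and let $f$ interpolate the measurements. The key equation of the method is the iteration

$$
g_0=f,\qquad g_{j+1}=\Pi\,T_{g_j}f .
\tag{6}
$$

The leading term of its first step, $\tfrac{\varepsilon}{2}\sum f_{\alpha\beta}\partial_\alpha\partial_\beta f$, is the Lebowitz–Percus–Verlet correction [7,10].

**Absolute chemical potential.** Suppose that $I$ contains the origin. Write $\chi_{\alpha\beta}=\rho_\alpha\delta_{\alpha\beta}+\rho_\alpha\rho_\beta G_{\alpha\beta}$ and $D=\operatorname{diag}(\rho)$. Then $\chi^{-1}=D^{-1}-(1+GD)^{-1}G$. Integrating $d\ln z=\chi^{-1}d\rho$ along a ray gives

$$
\frac{\mu_\alpha}{k_BT}=\ln\frac{\rho_\alpha}{H_\alpha}-\int_0^1\Big[\big(1+sG(s\rho)D\big)^{-1}G(s\rho)\,\rho\Big]_\alpha ds .
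\tag{7}
$$

The Henry constant $H_\alpha$ is the configuration integral of one molecule in the empty host, divided by $V$. We take it as known, since it is a one-molecule quadrature with no ensemble error.

Given the limit $\hat g$ of Eq. (6), form $\hat G_{\alpha\beta}$ by dividing $\hat g_{\alpha\beta}$ by $\rho_\alpha\rho_\beta$ and discarding the monomials that are not divisible. Inserting $\hat G$ in Eq. (7) defines the estimate $\hat\mu$.

**Error bound.** Let $\|\cdot\|$ be the maximum over $I$ and over all entries.

**Theorem.** *Assume (A) and (B). There are positive constants $n_0,c_0,C,\kappa$ with the following property. Let $n_0\le n\le c_0V^{1/3}$, let each measured entry of $b$ have error at most $\eta$, and put*

$$
E=(\ln n)^{2q}\,e^{Cn^4/V}\big(e^{-\kappa n}+\eta\big).
$$

*If $n^4E\le c_0$, the iteration (6) converges to a limit $\hat g$, with $\|g_j-\hat g\|\le C2^{-j}$, and*

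$$
\|\hat g-\chi\|\le CE .
$$

*If $I$ contains the origin, then also*

$$
\|\hat\mu-\mu\|\le Cn^4E\,k_BT .
$$

*In particular, for exact averages and $n=\lfloor c_0V^{1/3}\rfloor$, both errors are at most $Ce^{-cV^{1/3}}$ for large $V$. For $n\le V^{1/4}$, noise is amplified by at most a power of $n$.*

Here $\chi$ and $\mu$ belong to the open system in the same host. They are the values that a converged grand-canonical simulation would give. The infinite crystal is discussed under Results.

**Proof of the error bound.** Put $\nu=\varepsilon n^3\le c_0^3$. All constants below are uniform once $c_0$ is small and $n_0$ is large. Let $I_s$ be the set of complex points within distance $s$ of $I$ in the maximum norm.

We use four classical facts from approximation theory [17], applied one variable at a time:

- For $p\in\mathcal P_n$, $\|\partial_\alpha p\|\le Cn^2\|p\|$ (Markov).
- For $p\in\mathcal P_n$, $|p|\le e^{Cn\sqrt s}\|p\|$ on $I_s$ (Bernstein).
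- A bounded analytic function on a fixed $I_s$ is approximated in $\mathcal P_n$, on a smaller fixed neighborhood, with error $Ce^{-\kappa n}$.
- Chebyshev interpolation has norm $O(\ln n)$.

By Markov's inequality, rounding the nodes changes the sampled values of $p$ by at most $C\varepsilon n^2\|p\|\le C\|p\|/n$. It therefore at most doubles the interpolation norm in each variable, and $\Pi$ has norm $\Lambda\le C(\ln n)^q$.

*Step 1: the characteristic function.* We use the conditioning argument of Dobrushin and Tirozzi [18]. Call the $R$-neighborhoods of the regions in (A) *cells*. Given all molecules outside the cells, the contents of different cells are independent.

For bounded real $z$, the conditional partition function of a cell lies between 1 and $C$. The empty state has weight 1, and a lone $\alpha$ molecule in the inner region has weight at least $cz_\alpha$. These two events thus have probabilities $p_0\ge c$ and $p_\alpha\ge cz_\alpha$. For $\theta\in[-\pi,\pi]^q$ and each $\alpha$, the characteristic function of the cell's occupation has modulus at most

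$$
1-p_0-p_\alpha+|p_0+p_\alpha e^{i\theta_\alpha}|\le1-cz_\alpha\theta_\alpha^2 .
$$

Let $Q(\theta)=\sum_\alpha z_\alpha\theta_\alpha^2$. Suppose that $|X|\le1$, and that $X$ depends only on the outside molecules and on at most $K/2$ cells. Multiplying over the remaining cells gives

$$
|\langle Xe^{i\theta\cdot N}\rangle_z|\le e^{-cVQ(\theta)} .
\tag{8}
$$

Taking $X=1$ and $\theta\to0$ shows that $\chi\ge c\operatorname{diag}(z)$. The bound on $p_\alpha$ and the bound on the insertion energy give $cz_\alpha\le\rho_\alpha\le Cz_\alpha$.

*Step 2: analyticity in the loading.* By (B), $\rho_\alpha/z_\alpha=\varepsilon\,\partial\ln\Xi/\partial z_\alpha$ is analytic. By the maximum principle and Cauchy's estimates, it and its derivatives are bounded in a slightly smaller neighborhood. The Jacobian of $z\mapsto\rho$ is therefore bounded. At $z(\rho)$ its determinant is $\det\chi/\prod_\alpha z_\alpha\ge c$, by Step 1 and continuity.

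The inverse function theorem gives local inverses of uniform radius. They agree on overlaps, because strict convexity of $\ln\Xi$ in $\ln z$ makes the real inverse unique. Hence $z(\rho)$ and $\chi(\rho)$ are analytic and bounded on $I_w$ for a fixed $w>0$. Equation (3) and the identity $\langle f(\varepsilon N)\rangle_{z(\rho)}=T_\chi f$ extend to $I_w$ by analyticity.

*Step 3: the moments.* Suppose that $g$ is analytic, with entries bounded by $\Gamma$, on a polydisc of radius $\ell$. We claim that at its center, for $|a|=r$,

$$
|M_a[g]|\le A_r^{\,r},\qquad A_r=q\varepsilon\Gamma r/\ell+\sqrt{\varepsilon\Gamma r}.
\tag{9}
$$

Fix $r$, and assume that the moments of each order $i\le j<r$ are bounded by $A_r^i$ at radius $\ell(1-i/r)$. Shrink the radius by a further $\ell/r$. Equation (4) and Cauchy's estimate bound the moments of order $j+1$ by

$$
\varepsilon\Gamma\big(qrA_r^j/\ell+rA_r^{j-1}\big)\le A_r^{j+1}.
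$$

This proves the claim by induction. For fixed $\ell$ and $r\le qn$, it gives $A_r\le C\sqrt{\varepsilon r}$. There are at most $q^r$ multi-indices of order $r$, a factor that we absorb in $C^r$.

*Step 4: a polynomial solution.* Let $\ell=w/4n$ and $s+\ell\le w/2$. For any bounded analytic $F$ on $I_{s+\ell}$, Eq. (9) and Cauchy's estimate give

$$
\sup_{I_s}|(T_\chi-1)F|\le\sum_{r=2}^{qn}\big(Cn\sqrt{\varepsilon r}\big)^r\sup_{I_{s+\ell}}|F|\le C\nu\sup_{I_{s+\ell}}|F| .
$$

Choose $c_0$ so that $C\nu\le\frac12$, and set $F=\sum_{j=0}^{n-1}(1-T_\chi)^j\chi$. Applying the bound up to $n$ times shows that, on $I_{w/4}$,

$$
|F-\chi|\le C\nu,\qquad |T_\chi F-\chi|=|(1-T_\chi)^n\chi|\le C2^{-n}.
$$

Choose $f_*,g_*\in\mathcal P_n$ within $Ce^{-\kappa n}$ of $F$ and $\chi$, respectively, on a smaller fixed neighborhood $I_{w'}$. Equation (9) with fixed radius shows that $T_\chi$ is bounded from $I_{w'}$ to $I_{w'/2}$. Hence

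$$
|T_\chi f_*-\chi|\le Ce^{-\kappa n}\quad\text{on } I_{w'/2}.
\tag{10}
$$

*Step 5: this polynomial matches the canonical data.* Let $Y$ be an entry of $\varepsilon W-f_*(\varepsilon N)$. Since $V\le L^3$ and $n\le L$, Eqs. (3) and (10) give

$$
|\langle Y\rangle_{z'}|\le Ce^{-\kappa n}
\tag{11}
$$

for all complex $z'$ within a small fixed distance of $z(I)$.

Let $\varepsilon m$ be a node, let $z=z(\varepsilon m)$, and let $P$ be the probability that $N=m$ at this activity. The nodes lie at least $c/n^2$ from the boundary of $I$, so every $m_\alpha\ge cn$. Fourier inversion gives

$$
P\,\langle Y\rangle_m=\int_{[-\pi,\pi]^q}\frac{d\theta}{(2\pi)^q}\,\langle Ye^{i\theta\cdot(N-m)}\rangle_z .
\tag{12}
$$

We first bound $P$ from below. Put $s_\alpha=\theta_\alpha\sqrt{m_\alpha}$ and $\varphi=\langle e^{i\theta\cdot(N-m)}\rangle_z$. Equation (8) gives $|\varphi|\le e^{-c|s|^2}$. By Step 2, a second or third derivative of $\ln\Xi$ in the variables $\ln z$ is $O(V|z_\alpha|)$ for each index $\alpha$ that occurs in it. For bounded $s$, it follows that

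$$
\ln\varphi=-\tfrac12\,s\cdot\Sigma s+O\big(|s|^3/\sqrt n\big),\qquad c\le\Sigma\le C ,
$$

where $\Sigma_{\alpha\beta}=V\chi_{\alpha\beta}/\sqrt{m_\alpha m_\beta}$. Integrating $\varphi$ gives $P\ge c\prod_\alpha m_\alpha^{-1/2}$ for large $n_0$. We also have $\int|\varphi|\,d\theta\le C\prod_\alpha m_\alpha^{-1/2}\le CP$.

Now split the integral (12) at a small constant $Q(\theta)=Q_0$. For $Q\le Q_0$, the activities $z'_\alpha=z_\alpha e^{i\theta_\alpha}$ are within $C\sqrt{Q_0}$ of $z$, and the integrand equals $\varphi\langle Y\rangle_{z'}$. By Eq. (11), this part contributes at most $CPe^{-\kappa n}$.

For $Q>Q_0$, divide the box into the cells and their complement. Then $\varepsilon W$ is a sum of terms that involve at most two cells each, and their sup norms add up to at most $CV$. The monomial coefficients of $f_*$ are at most $e^{Cn}$, by Bernstein's and Cauchy's estimates. Expanding $N$ in the occupation numbers therefore writes $f_*(\varepsilon N)$ as a sum of terms that involve at most $qn\le K/2$ cells each. Their sup norms add up to at most $e^{Cn}$. By Eq. (8), this part of the integral is at most $Ve^{Cn-cV}\le CPe^{-n}$.

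Dividing by $P$ gives $|b(m)-f_*(\varepsilon m)|\le Ce^{-\kappa n}$ at every node. The polynomial $d=f-f_*$ thus satisfies

$$
\|d\|\le C\Lambda\big(e^{-\kappa n}+\eta\big).
\tag{13}
$$

*Step 6: the iteration contracts.* Let $g\in\mathcal P_n$ have complex coefficients and $\|g\|\le\|\chi\|+3$. Bernstein's inequality bounds $g$ on $I_{1/n^2}$, so Eq. (9) holds with

$$
A_r\le C\big(\varepsilon n^2r+\sqrt{\varepsilon r}\big)\le C\sqrt\nu\,r/n .
$$

Since $f_*$ is bounded on the fixed neighborhood $I_{w'}$,

$$
\|(T_g-1)f_*\|\le\sum_{r=2}^{qn}\big(C\sqrt\nu\,r/n\big)^r\le C\nu/n^2 .
\tag{14}
$$

For $d$, Bernstein's and Cauchy's estimates at radius $(r/n)^2$ give $\|\partial^ad\|/a!\le(Cn^2/r^2)^r\|d\|$ when $|a|=r$. With $y=\varepsilon n^4$ we have $n^2A_r/r^2\le C(1+y)/r$. Hence

$$
\|T_gd\|\le\Big[1+\sum_{r\ge2}\frac{C^r(1+y)^r}{r^r}\Big]\|d\|\le e^{C(1+y)}\|d\| .
\tag{15}
$$

Let $\Phi(g)=\Pi T_gf$. Equations (13)–(15) give

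$$
\|\Phi(g)-f_*\|\le C\Lambda\nu/n^2+CE\le\tfrac12 .
$$

Also $\|f_*-\chi\|\le\frac12$, by Step 4. So $\Phi$ maps the ball $\|g\|\le\|\chi\|+2$ into itself, and this ball contains $f$ and $g_*$.

The map $\Phi$ is polynomial in the coefficients of $g$, and the last display holds on a ball whose radius is larger by 1. Cauchy's estimate therefore bounds the derivative of $\Phi$ by $\frac12$ on the smaller ball. The iteration converges at the stated rate, and $\|\hat g-g_*\|\le2\|\Phi(g_*)-g_*\|$. The residual is

$$
\Phi(g_*)-g_*=\Pi\big[T_{g_*}d+(T_{g_*}-T_\chi)f_*+(T_\chi f_*-\chi)+(\chi-g_*)\big].
$$

The first term is controlled by Eq. (15). The last two are $O(e^{-\kappa n})$ by Step 4.

For the second term, Eq. (9) bounds $\|T_gf_*\|$ by a constant for all analytic $g$ within distance 1 of $\chi$ on $I_{w'}$. Schwarz's lemma on the complex line through $\chi$ and $g_*$ then shows that this term is also $O(e^{-\kappa n})$. Thus $\|\hat g-\chi\|\le CE$.

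*Step 7: the chemical potentials.* The difference $\chi_{\alpha\beta}-\rho_\alpha\delta_{\alpha\beta}$ equals $\varepsilon z_\alpha z_\beta\,\partial^2\ln\Xi/\partial z_\alpha\partial z_\beta$, so it is divisible by $\rho_\alpha\rho_\beta$. The division that defines $\hat G$ therefore sends $\chi$ to $G$.

By Taylor's formula with integral remainder, the result of this division is bounded by the supremum of the derivative $\partial_\alpha\partial_\beta$ on $I$. Apply Markov's inequality twice to $\hat g-g_*$, and Cauchy's estimate to $g_*-\chi$. This gives $\|\hat G-G\|\le Cn^4E$.

The matrix $1+GD=D^{-1}\chi$ has bounded entries, and its determinant is at least $c$ by Step 1. Its inverse is bounded and is stable under this small perturbation. Equation (7) gives the bound on $\hat\mu$.

Finally, $n^4/V\le c_0^3n$. Taking $c_0$ so small that $Cc_0^3\le\kappa/2$ proves the exponential estimate. For $n\le V^{1/4}$, the factor $e^{Cn^4/V}$ is bounded. ∎

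## Results

We first check the method on a solvable model, where the error of the S0 method can also be found exactly. We then verify assumption (B) for porous frameworks and for nanotubes.

**Independent cages.** Take $V$ identical cages, idealized as sites of a cubic lattice, each holding at most one molecule. Choose $L/2$ odd, so that no separation equals $L/4$. The exact susceptibility is $\chi=\rho(1-\rho)$.

At fixed $N$, two distinct cages are both occupied with probability $N(N-1)/[V(V-1)]$. At every allowed wavevector outside the reciprocal lattice, this gives

$$
S(k)=\frac{V-N}{V-1}=\frac{1-\rho}{1-\varepsilon}.
\tag{16}
$$

The extrapolation to $k=0$ is perfect here, yet the S0 integral returns $1-\varepsilon$ times the true difference in chemical potential. Its $1/V$ error is therefore not a fitting artifact.

The same count gives $f=\rho(1-\rho)/(1-\varepsilon)$. Equation (6) becomes $g_{j+1}=f-g_j/(V-1)$, and $g_j$ has relative error $(V-1)^{-j-1}$. The usual first-order correction leaves an error of order $V^{-2}$, while the fixed point is exact.

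Now give the cages independent, identically distributed binding constants $a_i$, drawn from a compact subset of $(0,\infty)$. After averaging over the disorder the cages are exchangeable, so Eq. (16) still holds. Applied unchanged, the S0 method then returns a Langmuir isotherm for every distribution of the $a_i$. The true susceptibility is

$$
\chi=\rho(1-\rho)-\operatorname{Var}_i(p_i),\qquad p_i=\frac{a_iz}{1+a_iz},
$$

so the error does not vanish with increasing $V$. This is the disconnected contribution known from replica theory [14,15].

In a doubled sample, $\Xi=\prod_i(1+a_iz)$ and distinct cages are uncorrelated in the open system. Assumption (B) holds on $[0,\rho^+]$ for every $\rho^+<1$. The theorem gives the isotherm of each individual sample with exponential accuracy.

**Mixtures in porous frameworks.** Consider pair interactions satisfying (A), in an arbitrary host. The Mayer expansion gives a polydisc around $z=0$, independent of the box, on which $\Xi\ne0$ and the one- and two-particle densities are uniformly bounded [19,20].

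Only connected clusters contribute to $h(\mathbf r,\mathbf r')$, so it vanishes at $z=0$ to order at least $|x-x'|/R$. Schwarz's lemma gives exponential decay on a smaller polydisc, as in Ref. [21]. Thus (B) holds on a fixed range of low loadings, for crystalline and amorphous hosts alike. At higher loadings the theorem applies wherever (B) continues to hold.

For a crystal, the result also gives the infinite-volume isotherm. Let the boxes consist of whole unit cells, with $L$ the shortest periodic side. Suppose that $I$ contains the origin and that (B) holds for all large boxes.

By Steps 1 and 2, $\ln(z_\alpha/\rho_\alpha)$ is analytic and uniformly bounded near $I$. Its Taylor coefficients at $\rho=0$ of order below $cL$ do not depend on the box, because the clusters involved cannot wrap around it. Compare a box with any larger one along the ray $s\rho$. Map a fixed neighborhood of $0\le s\le1$ conformally onto the unit disc, sending $0$ to $0$. Schwarz's lemma bounds the difference by $Ce^{-cL}$. In a cubic box with exact averages, the total error relative to the infinite crystal is therefore $O(e^{-cL})$.

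**Fluids in nanotubes.** For a periodic tube of fixed cross-section satisfying (A), assumption (B) holds on every range $I$ that is reached at bounded activities. Many-body interactions are allowed. The argument is the transfer-operator method of van Hove [22].

Cut the tube into $J$ identical slices, each longer than $R$. Then $\Xi=\operatorname{Tr}\mathcal K^J$, with

$$
\mathcal K(X,X')=z^{N(X)}e^{-[U(X)+U(X,X')]/k_BT}.
$$

Here $X$ and $X'$ are configurations of adjacent slices, $U(X)$ is the energy of $X$, and $U(X,X')$ is their interaction. The kernel is bounded on a space of finite measure, so it is Hilbert–Schmidt. It is polynomial in $z$.

For real $z\ge0$, any two configurations of positive weight are linked through the empty slice, so $\mathcal K^2$ is strictly positive on them. By Jentzsch's theorem, the leading eigenvalue $\lambda$ is simple and strictly dominant. Analytic perturbation theory and compactness preserve this property, with a uniform gap, in a complex neighborhood of any bounded range of activities.

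In that neighborhood, $\lambda^{-j}\mathcal K^j$ approaches a rank-one projector exponentially fast in trace norm. Hence $\Xi\neq0$ for long tubes. The one- and two-particle densities are given by the same trace with a bounded number of kernels modified. They are therefore bounded, and they factorize exponentially with separation. This proves (B).

The theorem thus covers the filling of a rigid periodic tube at every such loading. Since $V\propto L$, the bound obtained is $\exp(-cL^{1/3})$.

**Sampling cost.** To reach an accuracy $\tau k_BT$, take $n=\lceil C\ln(1/\tau)\rceil$, $V$ of order $n^4$, and $\eta=\tau/n^5$. Since $|\varepsilon W|\le CV$, Hoeffding's inequality shows that $O(V^2\eta^{-2}\ln n)$ independent configurations per node suffice at any fixed confidence level.

The total number of molecular positions sampled is then $\tau^{-2}$ times a power of $\ln(1/\tau)$. The box volume grows only as $\ln^4(1/\tau)$. By comparison, an estimator with residual bias $V^{-p}$ needs $V\gtrsim\tau^{-1/p}$.

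## Conclusions

Pair statistics from closed simulations in one box determine the adsorption isotherms of a mixture with an error smaller than every power of the inverse volume. The method needs no fit in wavevector and no alchemical calculation at finite loading, and it applies to hosts with frozen disorder.

The theorem has definite limits. It does not cover unscreened electrostatics or elastic frameworks, whose correlations can be long-ranged. It applies to each single-phase branch separately, so a branch beyond a first-order transition needs its own reference chemical potential. It also presupposes equilibrium sampling. Finally, its constants are not evaluated, and the box size at which the gain sets in for a given material remains to be measured.

## References

[1] J. G. Kirkwood and F. P. Buff, J. Chem. Phys. **19**, 774 (1951).

[2] B. Cheng, J. Chem. Phys. **157**, 121101 (2022).

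[3] R. Schmid and B. Cheng, *Computing chemical potentials of adsorbed or confined fluids*, arXiv:2302.01297 (2023).

[4] R. Savoj, X. Wang, M. Ahmed, and B. Cheng, arXiv:2608.08357 (2026).

[5] X. Wang, R. Savoj, M. Ahmed, and B. Cheng, arXiv:2608.30060 (2026).

[6] J. L. Lebowitz and J. K. Percus, Phys. Rev. **122**, 1675 (1961).

[7] J. L. Lebowitz, J. K. Percus, and L. Verlet, Phys. Rev. **153**, 250 (1967).

[8] J. I. Siepmann, I. R. McDonald, and D. Frenkel, J. Phys.: Condens. Matter **4**, 679 (1992).

[9] J. J. Salacuse, A. R. Denton, and P. A. Egelstaff, Phys. Rev. E **53**, 2382 (1996).

[10] D. M. Rogers, *Extension of Kirkwood-Buff theory to the canonical ensemble*, arXiv:1712.09417 (2017).

[11] R. Poberezhniuk, V. A. Kuznietsov, G. Pihan, and V. Vovchenko, arXiv:2607.01783 (2026).

[12] P. Krüger, S. K. Schnell, D. Bedeaux, S. Kjelstrup, T. J. H. Vlugt, and J.-M. Simon, J. Phys. Chem. Lett. **4**, 235 (2013).

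[13] R. Cortes-Huerto, K. Kremer, and R. Potestio, J. Chem. Phys. **145**, 141103 (2016).

[14] J. A. Given and G. Stell, J. Chem. Phys. **97**, 4573 (1992).

[15] M. L. Rosinberg, G. Tarjus, and G. Stell, J. Chem. Phys. **100**, 5172 (1994).

[16] C. N. Morris, Ann. Statist. **10**, 65 (1982).

[17] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013); T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed. (Wiley, 1990).

[18] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[19] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 4.

[20] S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009).

[21] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[22] L. van Hove, Physica **16**, 137 (1950).
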